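\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{op}{Open Problem}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\enspace}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Existence and non-existence of $H$-spheres]{Existence and non-existence of $H$-spheres\\ with arbitrary codimensions}
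\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhu constructed branched immersed 2-spheres with mean curvature $\lambda H$ and controlled Morse index for almost every $\lambda>0$, when $H$ is induced by an exact 3-form on a closed manifold with finite fundamental group. We treat all closed 3-forms on all closed manifolds by means of an isoperimetric constant $\lambda_*$. Spheres of index at most one exist for almost every $\lambda>\lambda_*$. If the manifold is not aspherical, spheres of controlled index exist for every $\lambda<\lambda_*$. We then disprove existence for every $\lambda$: each closed oriented Riemannian 3-manifold carries an exact form with no $H$-sphere at all. Finally, on $\Sp^3$ the parameters admitting no sphere of index at most one can contain a Cantor set. This happens both for exact forms and for constant mean curvature.
\end{abstract}

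\maketitle
\tableofcontents

\section{Introduction}

\subsection{Open Problems and Main Results}

The search for closed surfaces whose genus and mean curvature are both assigned goes back to Yau \cite[Problem 59]{Yau}. In arbitrary codimension, the natural datum on a closed connected Riemannian manifold $(N,h)$ is a closed 3-form $\Omega$. It determines a tensor $H$ by
\[
\Omega(X,Y,Z)=\inner{X,H(Y,Z)}.
\]
An \emph{$H$-sphere} is a non-constant branched conformal immersion $\Sp^2\to N$ whose mean curvature vector is $H(e_1,e_2)$, for an oriented orthonormal tangent frame $e_1,e_2$. If $N$ is not aspherical, $k$ denotes the least integer $k\ge2$ with $\pi_k(N)\ne0$.

The main theorem of Gao--Zhu \cite[Theorem 1.1.1]{GZ} assumes that $\pi_1(N)$ is finite and that $\Omega=d\omega$ with $\omega\in C^2$. It asserts that for almost every $\lambda>0$ there is a $\lambda H$-sphere of Morse index at most $k-2$. This leaves the following question.

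\begin{op}
Does a $\lambda H$-sphere exist for every $\lambda>0$? What remains true without the assumptions on $\pi_1(N)$ and on the cohomology class of $\Omega$?
\end{op}

We answer both questions. Define the \emph{critical value}
\begin{equation}\label{eq:crit}
\lambda_*=\inf\left\{\frac{\Area(U|_{\Sp^2})}{|\int_{B^3}U^*\Omega|}\ :\ U\in C^\infty(\overline{B^3},N),\ \int_{B^3}U^*\Omega\neq0\right\}.
\end{equation}
It is finite unless $\Omega\equiv0$. If $\Omega=d\omega$ on $N$, or only on its universal cover, then $\lambda_*\ge1/\|\omega\|_{L^\infty}$ by Stokes' theorem.

\begin{theorem}\label{thm:A}
Let $(N,h)$ be any closed Riemannian manifold and let $\Omega$ be a closed 3-form of class $C^1$.
\begin{enumerate}
\item For almost every $\lambda>\lambda_*$ there is a $\lambda H$-sphere of Morse index at most $1$.
\item If $N$ is not aspherical, then for every $0<\lambda<\lambda_*$ there is a $\lambda H$-sphere of Morse index at most $k-2$.
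\end{enumerate}
\end{theorem}

The topological hypothesis in (2) is needed. For the volume form of a hyperbolic 3-manifold one has $\lambda_*=2$, and the maximum principle excludes spheres when $\lambda\le2$.

Our second result shows that existence for every $\lambda$ is false, even with no restriction on the index. In dimension three we write $\Omega=-f\,\mathrm{vol}$, so that $f$ prescribes the sum of the principal curvatures.

\begin{theorem}\label{thm:B}
There is no $H$-sphere in any of the following situations.
\begin{enumerate}
\item $(N,h)$ is an arbitrary closed oriented Riemannian 3-manifold, and $\Omega=d\omega$ for a suitable smooth 2-form with $|\omega|\equiv1$.
\item $N$ is the unit sphere in $\C^2$, and $\Omega$ is the exact form given by
\[
f(z_1,z_2)=4(|z_1|^2-|z_2|^2).
\]
\item $N=T^3\times\Gamma\backslash SL_2(\C)$ for a cocompact lattice $\Gamma$, with a suitable metric and a suitable smooth closed 3-form for which $\lambda_*=0$.
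\end{enumerate}
\end{theorem}

If $N$ in (1) is not aspherical, then $\lambda_*=1$. Hence the interval in Theorem \ref{thm:A}(2) cannot be enlarged. Part (3) shows that total non-existence also occurs above $\lambda_*$. Taking products of (2) with flat tori gives non-aspherical examples in every dimension $n\ge3$.

One may still hope that the index bounds fail only for countably many $\lambda$. This is false as well.

\begin{theorem}\label{thm:C}
The following hold on $\Sp^3$.
\begin{enumerate}
\item There are a smooth metric, a smooth exact 3-form and a Cantor set of values $\lambda>0$ for which no $\lambda H$-sphere has Morse index at most $1$.
\item There are a smooth metric and a Cantor set of positive constants, none of which is the mean curvature of a branched immersed 2-sphere of Morse index at most $1$.
\end{enumerate}
\end{theorem}

So ``almost every'' cannot be replaced by ``all but countably many'', either in the theorem of Gao--Zhu or in the constant mean curvature (CMC) theorem of Cheng--Zhou \cite[Theorem 1.1]{CZ}.

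\begin{rmk}\label{rmk:k2}
For $k\ge3$, Theorem \ref{thm:A} contains \cite[Theorem 1.1.1]{GZ}. For $k=2$ and $\lambda>\lambda_*$ we obtain index at most $1$, whereas index $0$ is stated there. The monotonicity argument in \cite{GZ} needs a lower bound for the min-max value that is uniform in the perturbation, and in this range there is none. Proposition \ref{prop:k2} shows that index $0$ can fail for a half-line of parameters on $\Sp^2\times\Sp^1$. We have no such example with finite fundamental group.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:C}(2) says nothing about spheres of higher index. It therefore does not settle the conjecture, recorded in \cite{MZ}, that every Riemannian 3-sphere contains an immersed sphere of each constant mean curvature. Nor do we determine which null sets can be exceptional.
\end{rmk}

\subsection{Backgrounds}

Minimal 2-spheres in non-aspherical manifolds were found by Sacks--Uhlenbeck \cite{SU}, and Micallef--Moore \cite{MM} added the index bound $k-2$. Zhou--Zhu \cite{ZZ} built a min-max theory for hypersurfaces of prescribed mean curvature, without control of the topology. Cheng--Zhou \cite{CZ} obtained branched CMC spheres of index at most one in any Riemannian 3-sphere for almost every value of the mean curvature, and for every value when the Ricci curvature is positive. For small prescribing functions on the round sphere, embedded solutions are due to Sarnataro--Stryker \cite{SS} and Mazurowski--Zhou \cite{MZ}.

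More recently, Gaia--Li \cite{GL} produced CMC surfaces of genus at most the Heegaard genus, and Gao--Zhu \cite{GZ2} treated disks in arbitrary codimension. Both results hold for almost every parameter. For exact forms, the removal of the hypothesis on $\pi_1(N)$ is announced in a remark of \cite{GZ}.

The constant $\lambda_*$ is modelled on Ma\~n\'e's critical value for magnetic geodesics. The two regimes of Theorem \ref{thm:A} parallel work of Contreras \cite{Con} and Asselle--Benedetti \cite{AB}. In homogeneous 3-manifolds, the threshold for the existence of CMC spheres was determined by Meeks--Mira--P\'erez--Ros \cite{MMPR}.

\subsection{Settings}

Let $z=x^1+ix^2$ be a conformal coordinate on $\Sp^2$ and write $u_i=\partial u/\partial x^i$. A $\lambda H$-sphere is a non-constant $C^2$ solution of
\begin{equation}\label{eq:H}
\nabla_1u_1+\nabla_2u_2=\lambda H(u_1,u_2).
\end{equation}
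Its Hopf differential is holomorphic, hence zero, and $u$ is a branched conformal immersion. When $\Omega=d\omega$, this is the Euler--Lagrange equation of $E(u)+\lambda\int u^*\omega$, where $E(u)=\frac12\int|\nabla u|^2$. The Morse index of $u$ is the index of the form
\begin{multline}\label{eq:second}
\int\Big(|\nabla X|^2-\sum_i\inner{R(X,u_i)u_i,X}\Big)dx\\
+\lambda\int\Big((\nabla_X\Omega)(X,u_1,u_2)+\Omega(X,\nabla_1X,u_2)+\Omega(X,u_1,\nabla_2X)\Big)dx
\end{multline}
on sections $X$ of $u^*TN$. By logarithmic cut-off, the index is unchanged if $X$ is required to vanish near a given finite set.

Now let $N$ be an oriented 3-manifold and $\lambda\Omega=-f\,\mathrm{vol}$ with $f$ smooth. Then \eqref{eq:H} reads $\nabla_{\bar z}u_z=-\frac i2f\,u_{\bar z}\times u_z$. Hence $u_z$ is locally a power of $z$ times a smooth nowhere vanishing section. The normal $\nu=u_1\times u_2/|u_1\times u_2|$ is therefore smooth across the branch points. The oriented plane bundle $\nu^\perp$ has Euler number $2+\mathfrak b$, where $\mathfrak b\geq0$ is the total branching order. The shape operator $S=\nabla\nu$ has trace $f$.

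\subsection{Basic Ideas and Outline of Proof}

For Theorem \ref{thm:A} we use the Sacks--Uhlenbeck perturbation, as in \cite{GZ}, with a multivalued volume term, as in \cite{CZ}. We apply Struwe's monotonicity trick \cite{Str} along a curve in the plane of the two parameters. This yields at once an energy bound and the entropy condition used by Lamm \cite{Lam}. The latter forces a bubble to have the correct mean curvature, so no neck analysis is needed. The index bound comes from a general position argument in the spirit of Lazer--Solimini \cite{LS}.

For Theorem \ref{thm:B}(1) and (2) we take $f$ to be the mean curvature of a foliation. Comparing a sphere with the leaves produces a $(1,0)$-form which satisfies a Cauchy--Riemann inequality and so must vanish. This is Hopf's method, compare G\'alvez--Mira \cite{GM}. It is also an analytic counterpart of Thurston's count of tangencies with a foliation \cite{Thu}.

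For Theorem \ref{thm:C} we use long metrics with two commuting Killing fields. A nodal argument in the manner of Daniel--Mira \cite{DM} gives global coordinates on any non-rotational sphere of index at most one. A compactness argument then rules out such spheres. At the exceptional parameters, the remaining rotational surfaces approach a torus and never close up.

\subsection{Organizations}

Section \ref{sec:2} collects the properties of the perturbed functional, and Section \ref{sec:3} constructs its critical points. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6} respectively.

\section{Variational Properties of the Perturbed Functional}\label{sec:2}

\subsection{Some Preliminaries}

Embed $N$ isometrically in a Euclidean space. For $\alpha>1$ let $X_\alpha=W^{1,2\alpha}(\Sp^2,N)$, and for $\alpha\ge1$ put
\[
E_\alpha(u)=\frac12\int_{\Sp^2}\big((1+|\nabla u|^2)^\alpha-1\big)\ \ge\ E_1(u)=E(u).
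\]
This is a $C^2$ function on the Banach manifold $X_\alpha$, see \cite{SU}. The formula $\vartheta_u(X)=\int\Omega(X,u_1,u_2)\,dx$ defines a 1-form of class $C^1$ on $X_\alpha$. Its integral along a smooth path $\gamma$ is
\[
\V(\gamma)=\int_{[0,1]\times\Sp^2}\gamma^*\Omega,
\]
so $\vartheta$ is closed by Stokes' theorem. With $s=1/\lambda$ we consider
\[
F=F_{\alpha,s}=sE_\alpha+\V .
\]
Locally $F$ is a $C^2$ function, defined up to an additive constant. Thus $dF$, the critical points of $F$, their Morse indices, and the increments of $F$ along paths are well defined.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item If $\lambda>\lambda_*$, there is a smooth path $\gamma$ from a constant map to a non-constant map with $E(\gamma(1))+\lambda\V(\gamma)<0$.
\item If $\lambda_*>0$, every smooth path satisfies $|\V(\gamma)|\le\lambda_*^{-1}\big(E(\gamma(0))+E(\gamma(1))\big)$. In particular $\V$ vanishes on loops.
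\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $U$ with $\Area(U|_{\Sp^2})+\lambda\int U^*\Omega<0$. After a small perturbation, $U|_{\Sp^2}$ is non-constant. Uniformizing the metric $U^*h+\eta g_{\Sp^2}$ gives an orientation preserving diffeomorphism $\Phi$ of $\Sp^2$ with $E(U\circ\Phi)\le\Area(U|_{\Sp^2})+o(1)$ as $\eta\to0$. Take $\gamma(t)=U(t\Phi)$.

(2) Remove a small disk $D$ from $\Sp^2$. After its corners are rounded, $[0,1]\times(\Sp^2\setminus D)$ is a ball. Apply \eqref{eq:crit} to it, let $D$ shrink to a point, and use $\Area\le E$. For a loop, apply the inequality to its iterates.
\end{proof}

\subsection{Palais--Smale Condition and Regularity}

\begin{lemma}\label{lem:PS}
A sequence in $X_\alpha$ with $E_\alpha$ bounded and $\|dF\|\to0$ has a convergent subsequence. There is $\alpha_0>1$ such that for $1<\alpha<\alpha_0$ all critical points of $F$ are of class $C^2$.
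\end{lemma}

\begin{proof}
A subsequence $u_i$ converges weakly and uniformly to some $u$. Test $dF(u_i)$ with the tangential projection of $u_i-u$. The terms containing $\Omega$ or a derivative of the projection are $O(\|u_i-u\|_{L^\infty})$. Hence
\[
\int(1+|\nabla u_i|^2)^{\alpha-1}\inner{\nabla u_i,\nabla(u_i-u)}\to0,
\]
and convexity of the integrand of $E_\alpha$ gives strong convergence. The regularity statement is \cite[Proposition 2.3]{SU}, in the form given in \cite[Section 2.3]{GZ}. It is local, and only $H\in C^1$ enters its proof.
\end{proof}

Put $\varpi=\alpha(1+|\nabla u|^2)^{\alpha-1}$. In an oriented orthonormal frame of $\Sp^2$, a critical point satisfies
\begin{equation}\label{eq:EL}
\operatorname{tr}\nabla du+(\alpha-1)\frac{du(\nabla|\nabla u|^2)}{1+|\nabla u|^2}=\frac{H(u_1,u_2)}{s\varpi}.
\end{equation}
The Hessian of $F/s$ at $u$ is obtained from \eqref{eq:second} by multiplying the first integrand by $\varpi$ and adding
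\begin{equation}\label{eq:extra}
2(\alpha-1)\int\varpi\,\frac{\inner{\nabla u,\nabla X}^2}{1+|\nabla u|^2}\ \le\ 2(\alpha-1)\int\varpi|\nabla X|^2 .
\end{equation}

\section{Existence of Non-trivial Critical Points of the Perturbed Functional}\label{sec:3}

\subsection{Construction of Min-Max Values}

We choose an integer $d$, a map $\gamma^0:[0,1]^d\to C^\infty(\Sp^2,N)$ and an interval $\mathcal I$ of parameters $s$ in one of two ways.

\emph{Supercritical case.} Fix $\lambda_0>\lambda_*$. Let $d=1$ and $\mathcal I=(0,1/\lambda_0)$, and let $\gamma^0$ be given by Lemma \ref{lem:crit}(1) for $\lambda_0$. Decrease $\alpha_0$ so that $E_{\alpha_0}(\gamma^0(1))+\lambda_0\V(\gamma^0)<0$.

\emph{Subcritical case.} Here $\lambda_*>0$ and $N$ is not aspherical. Let $d=k-2$ and $\mathcal I=(1/\lambda_*,\infty)$. Let $\gamma^0$ be a family of based maps, equal to the constant map on $\partial[0,1]^d$, which represents a non-zero element of $\pi_k(N)$.

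A \emph{sweepout} is a continuous map $\gamma:[0,1]^d\to C^\infty(\Sp^2,N)$ homotopic to $\gamma^0$ relative to the boundary. If $d\ge1$, let $\V_\gamma(t)$ be the integral of $\vartheta$ along $\gamma$ from $0$ to $t$. If $d=0$, integrate along any path from $\gamma^0$ to $\gamma$, which is unambiguous by Lemma \ref{lem:crit}(2). For $1\le\alpha<\alpha_0$ and $s\in\mathcal I$ set
\[
F_\gamma(t)=sE_\alpha(\gamma(t))+\V_\gamma(t),\qquad W(\alpha,s)=\inf_\gamma\max_tF_\gamma(t).
\]
For $\alpha>1$, mollification shows that $W$ is unchanged if we allow sweepouts with values in $X_\alpha$.

\begin{lemma}\label{lem:W}
The function $W$ is finite and non-decreasing in each variable, and $W(\alpha,s)\to W(1,s)$ as $\alpha\searrow1$. The condition
\begin{equation}\label{eq:good}
\limsup_{\sigma\searrow0}\frac{W(1,s+\sigma)-W(1,s)}{\sigma}<\infty
\end{equation}
holds for almost every $s\in\mathcal I$. In the subcritical case it holds for every $s\in\mathcal I$.
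\end{lemma}

\begin{proof}
If $d\ge1$, then $W\ge F_\gamma(0)=0$. In the subcritical case, Lemma \ref{lem:crit}(2) gives
\[
F_\gamma(t)\ge(s-\lambda_*^{-1})E(\gamma(t))-C.
\]
So $W$ is finite. Moreover, in that case almost optimal sweepouts for $W(1,s)$ satisfy $\max E\le M$ for some $M=M(s)$, whence $W(1,s+\sigma)\le W(1,s)+M\sigma$.

For each sweepout, $\max F_\gamma$ is continuous and non-decreasing in $\alpha$ and $s$. This gives the monotonicity and the limit. Finally, monotone functions are differentiable almost everywhere.
\end{proof}

Since $\V$ is multivalued, constant maps could lie at the min-max level. The next lemma excludes this, by an idea from \cite{CZ}.

\begin{lemma}\label{lem:small}
Let $d\ge1$, $\alpha>1$ and $s\in\mathcal I$. There is $\eta>0$ such that, for every sweepout, $E_\alpha(\gamma(t))\le\eta$ implies $F_\gamma(t)\le\max F_\gamma-s\eta$. Moreover $W(\alpha,s)\geq s\eta$, while $F_\gamma\le0$ on $\partial[0,1]^d$.
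\end{lemma}

\begin{proof}
If $\eta$ is small, a map with $E_\alpha(u)\le8\eta$ has image in a small convex ball. Coning it off defines a primitive $\V_0$ of $\vartheta$ on this set of maps, and
\[
|\V_0(u)|\le C\operatorname{osc}(u)E(u)\le\tfrac s2E_\alpha(u).
\]

Every sweepout leaves this set. In the supercritical case this is because $\gamma(1)$ is a fixed non-constant map. In the subcritical case, $\gamma$ would otherwise be homotopic relative to the boundary to the family of constant maps $\gamma(t)(x_0)$, where $x_0$ is the base point. That family is null-homotopic because $\gamma^0(t)(x_0)$ does not depend on $t$. But evaluation at $x_0$ has a section, so $\pi_k(N)$ injects into $\pi_d(C^0(\Sp^2,N))$. This is a contradiction.

Now move along a segment from $t$ to the first $t'$ with $E_\alpha(\gamma(t'))=8\eta$. Then $F_\gamma(t')-F_\gamma(t)\ge4s\eta-\frac32s\eta\geq s\eta$. Taking $t=0$ bounds $W$ from below. The boundary values are non-positive by the choice of $\gamma^0$ and Lemma \ref{lem:crit}(2).
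\end{proof}

\subsection{Morse Index Upper Bound}

\begin{prop}\label{prop:index}
Fix $1<\alpha<\alpha_0$ and $s\in\mathcal I$, and write $W=W(\alpha,s)$. Let $\gamma_i$ be sweepouts with $\max F_{\gamma_i}\to W$, let $\eps_i\searrow0$, and put $T_i=\{F_{\gamma_i}\ge W-\eps_i\}$. Suppose that $E_\alpha$ is bounded on $\bigcup_i\gamma_i(T_i)$. Then, along a subsequence and for some $t_i\in T_i$, the maps $\gamma_i(t_i)$ converge in $X_\alpha$ to a non-constant critical point of index at most $d$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of all critical points which are such limits. It is compact by Lemma \ref{lem:PS}. It contains no constant map, by Lemma \ref{lem:small} if $d\ge1$ and by the choice of homotopy class if $d=0$. For large $i$ there are continuous functions $\zeta_i:[0,1]^d\to[0,1]$ equal to $1$ on $T_i$ and to $0$ on the boundary. Suppose that $\mathcal K$, which may be empty, has no point of index at most $d$.

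\step{1} \emph{Choice of constants.} Cover $\mathcal K$ by open coordinate balls $U_1,\dots,U_m$. We choose them so that on each concentric ball $4U_l$ we have $D^2F(e,e)\le-\kappa|e|^2$ for all $e$ in a fixed $(d+1)$-dimensional subspace $Y_l$ of the model space. Here $\kappa>0$, and $|\cdot|$ is a Euclidean norm on $Y_l$. Let $\chi_l$ be a continuous cut-off equal to $1$ on $2U_l$ and supported in $3U_l$.

There is $\delta>0$ such that, for large $i$,
\begin{equation}\label{eq:delta}
\|dF\|\ge\delta\quad\text{on the $2\delta$-neighborhood of }\gamma_i(T_i)\setminus\textstyle\bigcup_lU_l .
\end{equation}
Otherwise Lemma \ref{lem:PS} would give a point of $\mathcal K$ outside $\bigcup_lU_l$. Fix $\theta>0$ so small that $m$ successive translations, the $l$-th by a vector of $Y_l$ of length at most $\theta$ applied to a point of $3U_l$, have the following properties. They move points by at most $\delta$ in total, they keep points of $U_l$ inside $2U_l$, and the $l$-th one stays in $4U_l$.

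\step{2} \emph{Pushing in negative directions.} Start with $\gamma=\gamma_i$ and perform the following for $l=1,\dots,m$. On the compact set $\gamma^{-1}(\operatorname{supp}\chi_l)$ consider the partial gradient $\nabla_{Y_l}F(\gamma(t))\in Y_l$. Since $\dim Y_l>d$, it can be approximated uniformly by a nowhere vanishing continuous map $\xi$. For a close enough approximation, $e=-\xi/|\xi|$ satisfies $\theta\,dF(\gamma(t))(e(t))\le\eps_i/2m$. In the $l$-th chart, replace $\gamma(t)$ by
\[
\gamma(t)+\theta\,\zeta_i(t)\chi_l(\gamma(t))\,e(t).
\]
By Taylor's formula, the increment of $F_\gamma(t)$ is at most $\eps_i/2m-\frac\kappa2\theta^2\zeta_i^2\chi_l^2$.

\step{3} \emph{Flowing.} Take a locally Lipschitz vector field $Z$ on $X_\alpha$ with $\|Z\|\le1$ and $dF(Z)\le0$, such that $dF(Z)\le-\delta/2$ wherever $\|dF\|\ge\delta$. Move $\gamma(t)$ along its flow for time $\delta\zeta_i(t)$.

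The resulting sweepout satisfies $F_\gamma\le W-\eps_i/2$ outside $T_i$. On $T_i$, either Step 2 or \eqref{eq:delta} gives a definite decrease, so that
\[
F_\gamma\le W+o(1)-\tfrac12\min\{\kappa\theta^2,\delta^2\}.
\]
For large $i$ this contradicts the definition of $W$.
\end{proof}

\subsection{Energy and Entropy Estimates}

\begin{prop}\label{prop:seq}
If $s$ satisfies \eqref{eq:good}, there are $\alpha_j\searrow1$, $s_j\to s$ and non-constant critical points $u_j$ of $F_{\alpha_j,s_j}$ of index at most $d$, such that $E_{\alpha_j}(u_j)$ is bounded and
\begin{equation}\label{eq:entropy}
(\alpha_j-1)\int(1+|\nabla u_j|^2)^{\alpha_j}\log(1+|\nabla u_j|^2)\to0 .
\end{equation}
\end{prop}

\begin{proof}
There is $M$ with $W(1,s+\sigma)\le W(1,s)+M\sigma$ for all small $\sigma>0$. For $0\le\tau\le\sigma$ put
\[
s(\tau)=s+\tau,\qquad\alpha(\tau)=1+\eta e^{\tau/\sigma^2},\qquad w(\tau)=W(\alpha(\tau),s(\tau)).
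\]
By Lemma \ref{lem:W}, we may choose $\eta>0$ so small that $\alpha(\sigma)\le1+\sigma$ and $w(\sigma)-w(0)\le(M+1)\sigma$. As $w$ is monotone, $w'(\tau)<M+2$ at some $\tau\in(0,\sigma)$. Hence for $\eps_i\searrow0$ there are sweepouts $\gamma_i$ whose maximum at the parameter $\tau+\eps_i$ is at most $w(\tau)+(M+2)\eps_i$.

For each smooth map, $s(\tau)E_{\alpha(\tau)}$ is an increasing convex function of $\tau$. Define $T_i$ at the parameter $\tau$ as in Proposition \ref{prop:index}. On $\gamma_i(T_i)$ we then have
\[
\frac{d}{d\tau}\big(s(\tau)E_{\alpha(\tau)}\big)=E_\alpha+\frac{s(\tau)}{\sigma^2}(\alpha-1)\,\partial_\alpha E_\alpha\le M+3 .
\]
By Fatou's lemma, the critical point given by Proposition \ref{prop:index} obeys the same bound. Now let $\sigma\to0$.
\end{proof}

\section{Compactness and Existence of $H$-Spheres of Bounded Morse Index}\label{sec:4}

\subsection{Proof of Theorem \ref{thm:A}}

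By Lemma \ref{lem:W}, it suffices to find a $\lambda H$-sphere of index at most $d$ whenever $s=1/\lambda$ satisfies \eqref{eq:good}. For part (1), we then let $\lambda_0\searrow\lambda_*$ along a sequence. Let $u_j$ be given by Proposition \ref{prop:seq}, and put $m_j=\max|\nabla u_j|>0$.

\step{1} \emph{A non-constant limit.} Viewing $u_j$ as a map into Euclidean space, \eqref{eq:EL} gives
\begin{equation}\label{eq:ineq}
|\Delta u_j|\le2(\alpha_j-1)|\nabla^2u_j|+C|\nabla u_j|^2 .
\end{equation}
The $L^4$ estimate for $\Delta$ on $\Sp^2$ absorbs the first term on the right. Thus $m_j\le C\|\nabla^2u_j\|_{L^4}\le Cm_j^2$, and $m_j$ is bounded away from zero.

In stereographic coordinates centered at a maximum point of $|\nabla u_j|$, let $v_j(x)=u_j(x/m_j)$. The gradients of $v_j$ are uniformly bounded, and they are bounded away from zero at the origin. Since \eqref{eq:ineq} is scale invariant, $v_j$ is bounded in $W^{2,4}_{loc}$. A subsequence converges in $C^1_{loc}(\R^2)$ to a non-constant map $v$ of finite energy.

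\step{2} \emph{The equation of the limit.} On a disk of radius comparable to $1/m_j$ we have $|\nabla u_j|\ge m_j/2$. So \eqref{eq:entropy} implies $(\alpha_j-1)\log(1+m_j^2)\to0$. That is,
\[
\varpi_j=\alpha_j(1+|\nabla u_j|^2)^{\alpha_j-1}\to1\quad\text{uniformly on }\Sp^2 .
\]
Passing to the limit in \eqref{eq:EL}, we find that $v$ solves \eqref{eq:H}. A finite energy solution of \eqref{eq:H} on a punctured disk extends across the puncture, see \cite[Theorem 2.4.1]{Jost} and \cite{Riv}. Hence $v$ is a $\lambda H$-sphere.

\step{3} \emph{The index.} Suppose that \eqref{eq:second} is negative definite on a $(d+1)$-dimensional space of fields along $v$. We may take these fields compactly supported in $\R^2$. Project them to $v_j^*TN$ and scale back. The form \eqref{eq:second} is conformally invariant and continuous under $C^1$ convergence. Also $\varpi_j\to1$, and \eqref{eq:extra} tends to zero. So $u_j$ has index at least $d+1$ for large $j$, a contradiction. \qed

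\section{Non-existence of $H$-Spheres}\label{sec:5}

\subsection{The Obstruction Given by a Foliation}

Let $f$ be a smooth function on an oriented Riemannian 3-manifold $N$. Call a smooth unit vector field $Z$ on an open subset of $N$ \emph{adapted} if $Z^\perp$ is integrable and $\diver Z=f$.

\begin{prop}\label{prop:fol}
Let $Z$ be a Lipschitz unit vector field on $N$ with $Z^\perp$ trivial. Suppose that $N$ is covered by finitely many closed sets, on each of which $Z$ agrees with an adapted field defined on a neighborhood of that set. Then there is no branched immersed sphere with mean curvature $f$.
\end{prop}

\begin{proof}
We use the following fact. A Lipschitz $(1,0)$-form $\psi$ on $\Sp^2$ with $|\bar\partial\psi|\le C|\psi|$ almost everywhere vanishes identically. Indeed, $\bar\partial\psi=\beta\wedge\psi$ for a bounded $(0,1)$-form $\beta$. On $\Sp^2$ we can solve $\bar\partial w=\beta$ with $w\in W^{1,4}$. Then $e^{-w}\psi$ is a holomorphic 1-form, hence zero.

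Suppose that $u$ is such a sphere. Choose a positive orthonormal Lipschitz frame $(E_1,E_2,Z)$ along $u$. Locally write $u_i=\mu e_i$ with $\mu\ge0$ and $e_1,e_2$ orthonormal. Extending the metric complex bilinearly, set
\[
\varphi=\inner{u_z,Z},\qquad\psi_\pm=\inner{u_z,E_1\pm iE_2}.
\]
The forms $\psi_\pm dz$ are globally defined. If $\theta$ is the angle between $\nu$ and $Z$, conformality gives
\[
\psi_+\psi_-=-\varphi^2,\qquad|\varphi|=\tfrac\mu2\sin\theta,\qquad|\psi_\pm|=\tfrac\mu2(1\pm\cos\theta).
\]
By \eqref{eq:H} we have $|\partial_{\bar z}\psi_\pm|\le C\mu$, where constants may now depend on $u$.

We claim that $|\partial_{\bar z}\psi_-|\le C|\psi_-|$ almost everywhere. This is clear where $\cos\theta\le0$. For the remaining points, note that almost everywhere the derivative of $Z\circ u$ can be computed from one of the adapted fields. Therefore
\[
4\mu^{-2}\,\partial_{\bar z}\varphi=-f\inner{\nu,Z}+\sum_{l=1}^2\inner{\nabla_{e_l}Z,e_l}-i\,dZ^\flat(e_1,e_2).
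\]
For each adapted field, the right side is a smooth function of $(u,\nu)$. It vanishes when $\nu=Z$. The real part does so because $|Z|=1$ and $\diver Z=f$, and the imaginary part does so by integrability. Hence, where $\cos\theta>0$,
\[
|\partial_{\bar z}\varphi|\le C\mu^2|\nu-Z|\le C|\varphi|,\qquad|\partial_{\bar z}\psi_+|\le C|\psi_+|.
\]
Differentiating $\psi_-=-\varphi^2/\psi_+$ proves the claim.

Thus $\psi_-\equiv0$, and so $|\psi_+|=\mu$. The same fact now applies to $\psi_+dz$ and gives $\mu\equiv0$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}(1)}]
The manifold $N$ is parallelizable. By Wood's theorem \cite{Wood}, every transversely orientable plane field on a closed 3-manifold is homotopic to a smooth foliation. So there is a smooth foliation with trivial tangent bundle. Let $Z$ be its unit normal and put $\omega=-\iota_Z\mathrm{vol}$. Then $d\omega=-(\diver Z)\,\mathrm{vol}$, and Proposition \ref{prop:fol} applies.
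\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}(2)}]
Write $(z_1,z_2)=(e^{it}\cos r,e^{i\phi}\sin r)$. The metric is $dr^2+\sin^2r\,d\phi^2+\cos^2r\,dt^2$, and $f=4\cos2r$ has mean zero. The unit fields
\[
Z_1=\sin2r\,\partial_r+\frac{\cos2r}{\cos r}\,\partial_t,\qquad Z_2=\sin2r\,\partial_r+\frac{\cos2r}{\sin r}\,\partial_\phi
\]
are smooth on $\{r<\pi/2\}$ and $\{r>0\}$ respectively. Both have divergence $(\sin^22r)'/\sin2r=f$. Each dual 1-form involves only two coordinates, so both fields are adapted. They agree on $\{r=\pi/4\}$. Use $Z_1$ for $r\le\pi/4$ and $Z_2$ for $r\ge\pi/4$. Oriented plane bundles over $\Sp^3$ are trivial, so Proposition \ref{prop:fol} applies.
\end{proof}

\subsection{Non-existence above the Critical Value}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}(3)}]
Identify the Lie algebra of $G=SL_2(\C)$ with $(\C^3,\times)$, equipped with its standard real inner product. Let $\theta$ be the left-invariant Maurer--Cartan form and let $x$ be flat coordinates on $T^3$. Put
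\[
\sigma=\theta+\tfrac i2\,dx,\qquad h=|dx|^2+|\sigma|^2,\qquad\omega(X,Y)=\inner{\sigma(X),i\sigma(Y)},
\]
and $\Omega=dx^1\wedge dx^2\wedge dx^3+d\omega$. Large balls in $\R^3\times\{1\}$ show that $\lambda_*=0$.

Lift an $H$-sphere to $(v,w):\Sp^2\to\R^3\times G$. It is a critical point of
\[
E(v)+\frac13\int v\cdot(v_1\times v_2)+2\int\big|w^{-1}w_{\bar z}+\tfrac i2v_{\bar z}\big|^2 .
\]
The variation $e^{\tau\xi}w$ changes $w^{-1}w_{\bar z}$ to first order by $\Ad_{w^{-1}}\xi_{\bar z}$. This change is arbitrary, because every $(0,1)$-form on $\Sp^2$ is $\bar\partial$-exact. Hence $w^{-1}w_{\bar z}=-\frac i2v_{\bar z}$. Varying $v$ now gives $v_{z\bar z}=\frac14v_1\times v_2=\frac i2v_{\bar z}\times v_z$. Consequently
\[
\partial_{\bar z}(\Ad_wv_z)=\Ad_w\big(v_{z\bar z}-\tfrac i2v_{\bar z}\times v_z\big)=0 .
\]
So $\Ad_wv_z\,dz$ is a holomorphic 1-form, and $v$ is constant. Then $w$ is a holomorphic matrix valued function on $\Sp^2$, so it is constant too.
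\end{proof}

\section{Exceptional Parameters for Spheres of Low Morse Index}\label{sec:6}

\subsection{The Jacobi Form}

Let $u$ be a branched immersed sphere with smooth prescribed mean curvature $f$ in an oriented 3-manifold. Put
\[
Q(\varphi)=\int\big(|\nabla\varphi|^2-P\varphi^2\big)\,d\mu,\qquad P=|S|^2+\Ric(\nu,\nu)+\partial_\nu f,
\]
where $d\mu$ is the induced area form. The 2-form $P\,d\mu$ is smooth, so $Q$ is the form of a Schr\"odinger operator on the round sphere. If $K$ is a Killing field preserving $f$, then $\inner{K,\nu}$ lies in the kernel of $Q$. Computing the divergence of the tangential part of $K$ also gives
\begin{equation}\label{eq:flux}
d\inner{K\times du,\nu}=-f\inner{K,\nu}\,d\mu .
\end{equation}
The next lemma is the genus zero comparison of Ejiri--Micallef \cite{EM}, see also \cite{CZ,GZ}.

\begin{lemma}\label{lem:EM}
The index of $Q$ is at most the Morse index of $u$.
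\end{lemma}

\begin{proof}
Let $Q$ be negative definite on a finite dimensional space of functions. We may assume that they vanish near the branch points. For small $\varphi$ in this space, the maps $u_\varphi=\exp_u(\varphi\nu)$ induce a smooth family of conformal structures on $\Sp^2$. Uniformization with parameters gives diffeomorphisms $\Phi_\varphi$, with $\Phi_0=\mathrm{id}$, such that $u_\varphi\circ\Phi_\varphi$ is conformal. Along this family the energy equals the area, and the volume term is unaffected by $\Phi_\varphi$. So \eqref{eq:second} pulls back to $Q$.
\end{proof}

We can now give the example promised in Remark \ref{rmk:k2}.

\begin{prop}\label{prop:k2}
On the product of the unit sphere $\Sp^2\subset\R^3$ with a circle, let $f=\lambda x_3$. If $\lambda>2$, no sphere with mean curvature $f$ has Morse index $0$.
\end{prop}

\begin{proof}
Let $K$ be the unit field along the circle. The function $\inner{K,\nu}$ is not identically zero, since $\nu^\perp$ has non-zero Euler number. If $Q\ge0$, it is a first eigenfunction and has no zeros. The projection $v$ of $u$ to $\Sp^2$ is then a branched covering, say with $n$ sheets.

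We have $|\inner{K\times du(X),\nu}|\le|dv(X)|$. Integrate \eqref{eq:flux} over $v^{-1}\{x_3>\eta\}$ and let $\eta\searrow0$. This gives $n\pi\lambda\le2\pi n$.
\end{proof}

\subsection{Construction of the Metrics}

Fix a smooth odd function $a_0$ with $a_0'(0)=1$ and $a_0=1$ on $[2,\infty)$, such that the surface $\mathcal C=(\R^2,dr^2+a_0^2d\phi^2)$ has positive curvature on $\{r<2\}$. By concavity $a_0(1)\ge\frac12$. We use metrics on $\Sp^3$ of the form
\[
h=dr^2+a(r)^2d\phi^2+b(r)^2dt^2,\qquad b(r)=a_0\Big(\frac{L-r}{\ell}\Big),
\]
where $0\le r\le L$, $\phi\in\R/2\pi\mathbb Z$ and $t\in\R/2\pi\ell\mathbb Z$. The orientation is $dr\wedge d\phi\wedge dt$. The circles $C_1=\{r=0\}$ and $C_2=\{r=L\}$ are called the \emph{axes}. We write $A=ab$ and $f=V'/A$, for a function $V(r)$ with $V(0)=0$. The components of $\nu$ in the orthonormal coordinate frame are $\nu_r,\nu_\phi,\nu_t$.

Let $I=[\frac15,\frac29]$, with midpoint $s_0$. Choose a smooth function $\beta:\R\to[0,1]$ which is symmetric about $s_0$ and supported in the interior of $I$. We require that it increases strictly from $0$ to $1$ on the left half of its support, and that $\beta'$ vanishes on a Cantor set in the interior of that half. The image of this set under $\beta$ is a Cantor set $\mathcal Y\subset(0,1)$. Let $\eps>0$ be small, and let
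\begin{equation}\label{eq:lambda}
\lambda=(1+\eps y)^{-1},\qquad y\in\mathcal Y .
\end{equation}

\emph{The exact model.} Take a smooth function $m_0:\R\to[0,1]$ which is symmetric about $s_0$, compactly supported in $(0,2s_0)$, and equal to $1$ precisely on $I$. Set
\[
\ell=1,\qquad L=2s_0/\eps,\qquad a=a_0,\qquad V(r)=\lambda\,m_0(\eps r)\big(1+\eps\beta(\eps r)\big).
\]
Then $-f\,\mathrm{vol}=\lambda\,d\omega$, where $\omega=-\lambda^{-1}V\,d\phi\wedge dt$ is smooth and independent of $\lambda$. The isometry $(r,\phi,t)\mapsto(L-r,t,-\phi)$ preserves $\omega$ and exchanges the axes. We call $\{\eps r\in I\}$ the \emph{plateau}.

\emph{The CMC model.} Take a smooth function $g$ on $[0,\frac14]$ which equals $1$ near both ends and satisfies $\max\{v,\frac12-2v\}\le g(v)\le1$, with $g(v)=v$ precisely on $I$. Define $v(r)$, $a(r)$ and $L$ by
\[
a=\frac{a_0(r)\,g(v)}{1+\eps\beta(v)},\qquad v'=\eps a,\qquad v(0)=0,\qquad v(L)=\tfrac14 .
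\]
Set $\ell=\eps^{-1/4}$ and $f\equiv\lambda\eps$. The metric does not depend on $\lambda$, and $V=\lambda v$ on $[0,L-2\ell]$. Here the \emph{plateau} is $\{v\in I\}$.

For small $\eps$, the definitions give the following properties, with constants independent of $\eps$ and $y$.
\begin{enumerate}
\item[(P1)] The sectional curvature is at least $-C\eps^2$. Also $|f|\le C\eps$, $|\nabla f|\le C\eps^2$, and $|a'|\le C\eps$ for $r\ge2$. The plateau is at distance at least $1/(C\eps)$ from both axes.
\item[(P2)] $V\ge0$. There is $r_\lambda$ in the plateau such that $V<A$ on $(0,r_\lambda)$, and both $V-A$ and its derivative vanish at $r_\lambda$.
\item[(P3)] $V-A\le\eps$, and $V-A$ is positive only in the plateau. This holds on $[0,L]$ in the exact model and on $[0,L-\ell]$ in the CMC model.
\item[(P4)] In the CMC model $V$ is increasing, and $V(L)-V\le\frac23A$ for $r\ge1$.
\end{enumerate}
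By Lemma \ref{lem:EM}, Theorem \ref{thm:C} follows from the next statement.

\begin{theorem}\label{thm:model}
In either model, if $\eps$ is sufficiently small, then for every $\lambda$ in \eqref{eq:lambda} there is no branched immersed sphere with mean curvature $f$ for which $Q$ has index at most $1$.
\end{theorem}

From now on $u$ denotes a sphere with mean curvature $f$ for which $Q$ has index at most $1$.

\subsection{Coordinates on Spheres of Index at Most One}

Let $K_1=\partial_\phi$ and $K_2=\partial_t$, so that $K_1\times K_2=A\partial_r$. On $\Sp^2$ define the smooth objects
\[
J_i=\inner{K_i,\nu},\qquad J=J_1+iJ_2,\qquad c=V-A\nu_r,\qquad Y=J_1K_2-J_2K_1 .
\]
Let $\Theta=\arg J$, and let $\mathsf jX=\nu\times X$ be the complex structure. The field $Y$ is a section of $\nu^\perp$, and $\mathsf jY=A\nabla r$ is the tangential part of $K_1\times K_2$. So $Y$ vanishes exactly on the axes and at the zeros of $J$.

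\begin{lemma}\label{lem:CR}
We have $dc=-(J_1dJ_2-J_2dJ_1)\circ\mathsf j$. In particular, where $J\neq0$,
\[
dc=-|J|^2d\Theta\circ\mathsf j\qquad\text{and}\qquad\diver(|J|^{-2}\nabla c)=0.
\]
\end{lemma}

\begin{proof}
It is enough to compute away from the branch points. Write $\nabla_XK_i=\rho_i\times X$. Since the two fields commute, $\rho_1\times K_2=\rho_2\times K_1$. We have $dV(X)=f\inner{\mathsf jY,X}$ and $f-S=-\mathsf jS\mathsf j$. Therefore
\[
dc(X)=-\inner{Y,S\mathsf jX}+\inner{\rho_1,\nu}\inner{K_2,X}-\inner{\rho_2,\nu}\inner{K_1,X}.
\]
On the other hand $dJ_i(\mathsf jX)=\inner{K_i,S\mathsf jX}+\inner{\rho_i,X}$, so
\[
(J_1dJ_2-J_2dJ_1)(\mathsf jX)=\inner{Y,S\mathsf jX}+J_1\inner{\rho_2,X}-J_2\inner{\rho_1,X}.
\]
The sum of the two right sides is $\inner{\rho_1\times K_2-\rho_2\times K_1,\nu\times X}=0$.
\end{proof}

Call $u$ \emph{rotational} if $J_1$ and $J_2$ are linearly dependent.

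\begin{lemma}\label{lem:coord}
If $u$ is not rotational, then $J$ has exactly two zeros. They are the maximum point $p$ and the minimum point $q$ of $c$. The map
\[
(c,\Theta):\Sp^2\setminus\{p,q\}\to(c(q),c(p))\times\Sp^1
\]
is a diffeomorphism, and
\begin{equation}\label{eq:Theta}
\int|J|^2|\nabla\Theta|^2\,d\mu=2\pi\big(c(p)-c(q)\big).
\end{equation}
\end{lemma}

\begin{proof}
The first eigenvalue of $Q$ is simple. So every non-trivial combination of $J_1$ and $J_2$ is a second eigenfunction, and by Courant's theorem it has two nodal domains. On a sphere this forces its differential to be non-zero along its zero set, see \cite{Che}.

Hence $J_1dJ_2-J_2dJ_1$ vanishes only where $J=0$, and there $\det dJ\ne0$. In a conformal coordinate centered at such a point, Lemma \ref{lem:CR} gives
\[
c=c(0)-\tfrac12\det dJ(0)\,|z|^2+O(|z|^3).
\]
So $c$ is a Morse function without saddles. It therefore has one maximum $p$, where $\det dJ>0$, and one minimum $q$, where $\det dJ<0$. On each regular level circle, $\Theta$ has non-zero derivative and degree $\pm1$. Finally $|dc\wedge d\Theta|=|J|^2|\nabla\Theta|^2d\mu$.
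\end{proof}

For non-rotational $u$, let $n_i$ be the number of points of $u^{-1}(C_i)$ other than $p$ and $q$. Let $\iota(x)$ be the index of $Y$ at a zero $x$.

\begin{lemma}\label{lem:count}
A non-rotational $u$ is an immersion. After exchanging the axes in the exact model if necessary, both of the following hold.
\begin{enumerate}
\item Either $n_1=2$ and $\iota(q)=-1$, or $n_1=0$, $c(q)=(V+A)(q)$ and $r(q)<1$.
\item Either $n_2=2$ and $\iota(p)=-1$, or $n_2=0$ and $c(p)=(V-A)(p)$. In the exact model the second alternative holds.
\end{enumerate}
Moreover $c(p)>0$, and every local extremum of $r$ is a zero of $Y$ of index $1$.
\end{lemma}

\begin{proof}
On $C_1$ we have $c=0$ and $J_1=0$. On $C_2$ we have $c=V(L)$ and $J_2=0$. So $n_i\le2$ by Lemma \ref{lem:coord}. At a point of $u^{-1}(C_i)$ we have $0\ne dJ_i=\inner{\nabla_{du}K_i,\nu}$, so this is not a branch point. It is an isolated extremum of $r$, and hence has $\iota=1$.

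If $p$ is off the axes, then $\nu_r(p)=\pm1$ is the orientation of the basis $(K_1,K_2)$ of $\nu^\perp$. The sign of $\det dJ$ gives $\iota(p)=\nu_r(p)$. Likewise $\iota(q)=-\nu_r(q)$ if $q$ is off the axes. Thus in all cases $\iota(p)=1$ implies $c(p)=(V-A)(p)$, and $\iota(q)=1$ implies $c(q)=(V+A)(q)\ge0$. By the Poincar\'e--Hopf theorem,
\[
\iota(q)+n_1+\iota(p)+n_2=2+\mathfrak b .
\]

Consider the CMC model. If $n_1>0$ then $c(q)<0$, so $\iota(q)=-1$. If $n_2>0$ then $c(p)>V(L)$, so $\iota(p)=-1$. Hence $\iota(q)+n_1\le1$ and $\iota(p)+n_2\le1$. Both must be equalities, and $\mathfrak b=0$. In either alternative of (2) we have $c(q)<V(L)$. So $n_1=0$ implies $r(q)<1$, by (P4).

Consider the exact model. If $n_1+n_2>0$, then $\{c=0\}$ is a circle on which $J\ne0$. It misses $\{r=r_\lambda\}$, where $c=0$ would force $\nu_r=1$. So it meets only one axis, which we may take to be $C_1$. As before $\iota(q)+n_1\le1$. Hence equality holds, $\mathfrak b=0$ and $\iota(p)=1$. If $n_1=n_2=0$, then $(V+A)(q)<c(p)\le\eps$. So $q$ is within $O(\eps)$ of an axis, which we may again take to be $C_1$.

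In both models, $c(p)>0$ follows from (1). The last assertion holds because $\mathsf jY=A\nabla r$ has isolated zeros.
\end{proof}

\subsection{Limits of Spheres of Index at Most One}

Consider a sequence $\eps\to0$ and immersed spheres $\Sigma$ as above. We suppress the sequence index and pass to subsequences freely. Distances and balls $B(x,R)$ are intrinsic to $\Sigma$. Let $\varrho(x)$ be the supremum of the radii $R$ such that $Q\ge0$ on functions supported in $B(x,R)$. Two disjoint domains cannot both be unstable, so
\begin{equation}\label{eq:rho}
\operatorname{dist}(x,x')\le\varrho(x)+\varrho(x').
\end{equation}
The following estimate combines arguments of Hersch \cite{Her} and Pogorelov \cite{Pog}.

\begin{lemma}\label{lem:area}
We have $\Area B(x,R)\le8\pi R^2$ for $R\le1/(C\eps)$.
\end{lemma}

\begin{proof}
Let $w=(1-\operatorname{dist}(x,\cdot)/R)_+$. There is a conformal diffeomorphism $\Phi:\Sigma\to\Sp^2\subset\R^3$ such that each $w\Phi^i$ is orthogonal to the first eigenfunction. Hence
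\[
0\le\sum_iQ(w\Phi^i)\le Q(w)+8\pi.
\]
Let $K_\Sigma$ be the Gauss curvature. Since balls have Euler characteristic at most $2$, the Fiala--Hartman inequality \cite{Har,ST} gives, for almost every $s$,
\[
\operatorname{Length}\partial B(x,s)\le4\pi s-\int_0^s\int_{B(x,\sigma)}K_\Sigma\,d\mu\,d\sigma .
\]
Integrating over $[0,R]$ yields $2\int K_\Sigma w^2\le8\pi-4R^{-2}\Area B(x,R)$. The Gauss equation and (P1) give $P\ge-2K_\Sigma-C\eps^2$. Thus
\[
-8\pi\le Q(w)\le8\pi-(3R^{-2}-C\eps^2)\Area B(x,R).\qedhere
\]
\end{proof}

We shall take pointed limits in three situations.
\begin{enumerate}
\item[(a)] The CMC model at unit scale.
\item[(b)] The exact model at unit scale, for spheres which do not go beyond the plateau. We lift them to the cover on which $t$ is real valued.
\item[(c)] The CMC model with lengths divided by $\ell$, at points with $r/\ell\to\infty$. We pass to the cover of $\{r>0\}$ on which $\phi$ is real valued. Stability of a domain is inherited by its covers.
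\end{enumerate}
In each situation the mean curvature tends to zero. The ambient limit is $\mathcal C\times\R$ or a flat $\Sp^1\times\R^2$. Its circles have length at most $2\pi$, and they are $\phi$-orbits in (a) and (b) and $t$-orbits in (c).

Call a sequence of points \emph{flat} if the pointed surfaces subconverge smoothly and all their limits are complete, totally geodesic and satisfy $\Ric(\nu,\nu)=0$. In $\mathcal C\times\R$, such a limit is a slice $\mathcal C\times\{\mathrm{pt}\}$ or covers a cylinder $\{r=\mathrm{const}\ge2\}$. In $\Sp^1\times\R^2$, it is a plane or covers a cylinder $\Sp^1\times\text{line}$. Call the limit a \emph{tube} if it is a slice or one of these cylinders covered once.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item A sequence along which $\varrho\to\infty$, in the scale under consideration, is flat.
\item On $\{r\le1,\ \nu_t^2\le\frac12\}\subset\Sigma$ the function $\varrho$ is uniformly bounded. This set has uniformly bounded diameter and area.
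\item Consider a sequence of connected subsets in which every sequence of points is flat. If one of these sequences converges to a tube, then all limits are tubes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A complete two-sided stable minimal surface in a 3-manifold with $\Ric\ge0$ is totally geodesic and has $\Ric(\nu,\nu)=0$, see \cite{FCS,SY}. Applied to blow-ups in $\R^3$, this gives the usual interior curvature estimate for stable domains. Applied to the resulting limit, it gives the assertion.

(2) No sequence in this set is flat. Now use (1), \eqref{eq:rho} and Lemma \ref{lem:area}.

(3) Let $\mathcal T$ be the set of points at distance less than $2$ from a loop in the surface which has length less than $7$ and winds once in the direction of the circles. If a flat sequence lies in $\overline{\mathcal T}$, its limit is a tube. Conversely, if the limit is a tube, the points eventually lie in the open set $\mathcal T$. So the connected subsets eventually meet $\mathcal T$ and miss $\partial\mathcal T$.
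\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

Suppose that the theorem fails along a sequence $\eps\to0$. The next three propositions exclude all possibilities.

\begin{prop}
For small $\eps$, the sphere $u$ is not rotational.
\end{prop}

\begin{proof}
Suppose it is. Then $c$ is constant by Lemma \ref{lem:CR}, and a non-zero combination of $K_1$ and $K_2$ is a section of $\nu^\perp$. This section has a zero. So $u$ meets an axis, and the rotation about that axis is tangent to $u$. In the exact model we may assume that the axis is $C_1$.

If $u$ meets $C_1$, then $c\equiv0$ and $\nu_r=V/A$. Looking at the maximum of $r$, we see from (P2) that $u$ reaches $\{r=r_\lambda\}$. Near this level, (P2) also gives
\[
|dr|\le|du|\sqrt{1-V^2/A^2}\le C|r-r_\lambda| .
\]
By Gronwall's inequality, $\{r=r_\lambda\}$ is open and closed in $\Sp^2$. This is impossible.

It remains to consider the CMC model with $c\equiv V(L)$ and $\nu_t\equiv0$. The profile of $u$ in the $(r,\phi)$-variables, together with its normal, follows a single trajectory of the ordinary differential equation for invariant surfaces. Along it $\nu_r=(V-V(L))/A$. By (P4), this trajectory leaves $C_2$ orthogonally, turns at some $r\in(0,1)$, and returns to $C_2$. So $u$ is a branched cover of an immersed sphere of revolution. Test functions pull back, so $Q$ has index at most one on that sphere too. Its turning circle lies in $\{r\le1,\ \nu_t=0\}$ and has diameter $\pi\ell\to\infty$. This contradicts Lemma \ref{lem:flat}(2).
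\end{proof}

From now on Lemmas \ref{lem:coord} and \ref{lem:count} apply.

\begin{prop}\label{prop:near}
For small $\eps$, we are in the CMC model and $\max_\Sigma r>L-\ell$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:count} and (P3), we have $n_2=0$ and $0<c(p)\le\eps$. The point $p$ lies in the plateau and is the maximum point of $r$. We regard $t$ as real valued. Since $c\le\eps$ and $V\ge0$,
\begin{equation}\label{eq:modica}
\nu_r\ge-\eps/A\quad\text{on }\Sigma .
\end{equation}
A complete minimal surface in $\R^3$ whose Gauss image lies in a closed hemisphere is a plane \cite{Oss}. So \eqref{eq:modica} and a blow-up argument bound $|S|$ uniformly on $\{r\ge\rho\}$, for each $\rho>0$. For the same reason, every sequence with $r\to\infty$ is flat.

\step{1} \emph{The distance $r(q)$ stays away from zero.} Suppose that $r(q)\to0$. Then $c(q)\to0$, and hence $c\to0$ uniformly. Let
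\[
\mathcal E=\{\tfrac12\le r\le1,\ |\Theta|\le\tfrac\pi4\}.
\]
On $\mathcal E$ we have $\nu_t^2\le\frac12$, so $\mathcal E$ has bounded area. Also $\nu_r\to0$ there, so $|J|$ is bounded below on $\mathcal E$. By \eqref{eq:Theta} and the Cauchy--Schwarz inequality, $\int_{\mathcal E}|\nabla\Theta|\to0$.

On the other hand, every arc $\{\Theta=\mathrm{const}\}$ joins $q$ to $p$, so it crosses each level $\{r=s\}$ with $\frac12\le s\le1$. The coarea formula gives $\int_{\mathcal E}|\nabla\Theta|\ge\pi/4$, a contradiction.

Thus $r(q)\ge2\rho$ for a fixed $\rho\in(0,1)$. If $n_1=0$ we would have $(V+A)(q)<\eps$, so $n_1=2$.

\step{2} \emph{Near $C_1$ the surface converges to two slices.} By Morse theory, $\{r\le\rho\}$ consists of two disks. Each contains one point of $C_1$ and no zero of $J$. Let $D$ be one of them.

The diameter of $\partial D$ in $\Sigma$ is bounded. Otherwise, by \eqref{eq:rho}, it would contain a flat sequence. The limit would be a slice, and $\partial D$ would converge to a circle. By Lemma \ref{lem:area} and the curvature bound, a neighborhood of $\partial D$ therefore converges to a connected minimal surface $M_0\subset\mathcal C\times\R$.

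On $M_0$ we have $c=-a_0\nu_r\le0$. On $D$, the function $c$ has no critical point and vanishes at the center, so $\max_{\partial D}c\ge0$. Hence $c$ vanishes somewhere on $M_0$. Since $J\ne0$ at such points, Lemma \ref{lem:CR} and the strong maximum principle give $c\equiv0$ on $M_0$. Then $\Theta$ is constant on $M_0$. The limit of $\partial D$ is a closed curve tangent to $Y=J_1\partial_t-J_2\partial_\phi$. As $t$ is real valued, $J_1\equiv0$. So $M_0$ lies in a slice.

The function $\Theta$ has a real valued lift on $D$ without critical points. It is therefore uniformly close to $\pm\pi/2$ on all of $D$. So $J_2\ne0$ on $D$, and $D$ is stable. Applying this to both disks, we see that $|S|$ is bounded on all of $\Sigma$. The complete limit based on $\partial D$ contains $M_0$, so it is a slice by unique continuation.

\step{3} \emph{Conclusion.} For fixed $R$, each component of $\{r\le R\}$ contains a local minimum of $r$, and hence a point of $C_1$. By Step 2, every sequence with $r$ bounded converges to a slice. So every sequence in $\Sigma$ is flat. By Lemma \ref{lem:flat}(3), all limits are tubes.

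Choose base points where $|J_1|$ is maximal. The Jacobi fields $J_1/\max|J_1|$ converge to a harmonic function on a tube, whose absolute value attains its maximum $1$. So the limit is the constant $\pm1$.

However, $J_1$ has a zero at bounded distance from the base point. For a slice, it vanishes on $C_1$. For a cylinder, $\Sigma$ is locally a graph over a $\phi$-invariant annulus, and $J_1$ vanishes where the graphing function is maximal along an orbit. This is a contradiction.
\end{proof}

\begin{prop}
In the CMC model, $\max_\Sigma r>L-\ell$ is impossible for small $\eps$.
\end{prop}

\begin{proof}
We show that a wide tube descends from $C_2$ and cannot be stopped by the single unstable region.

\step{1} \emph{There are points $o\in\Sigma$ with $\varrho(o)$ bounded and $r(o)\le r_\lambda+10$.} If $n_1=0$, take $o=q$ and use Lemma \ref{lem:flat}(2).

If $n_1=2$, the closed disk $\{c\le0\}$ meets $C_1$. It misses $\{r=r_\lambda\}$, where $c\ge0$ with equality only if $J=0$. Hence $\{r\ge r_\lambda\}$ lies in the open disk $\{c>0\}$, which misses $C_1$. So no loop in $\{r\ge r_\lambda\}$ links $C_1$. Follow a path in $\Sigma$ from $C_1$ until it first reaches $r=r_\lambda+10$. If $\varrho\to\infty$ uniformly along it, Lemma \ref{lem:flat} would give a tube at its end, and hence such a loop. So the path contains the required point $o$.

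\step{2} \emph{A wide tube.} We use the scale (c). By \eqref{eq:rho}, all sequences with $(r-r(o))/\ell\to\infty$ are flat. The maximum points of $r$ form such a sequence. They lie in the curved part of $\mathcal C\times\R$, so their limit is a slice, with normal along $\partial_\phi$. In particular these points are not zeros of $J$. Therefore $n_2=2$ and $\iota(p)=-1$.

Let $\Lambda\to\infty$ with $\Lambda\le\ell$. Apply Lemma \ref{lem:flat}(3) to a path from $C_2$ to its first point with $r=r(o)+\Lambda\ell$. The limit at that point is a tube. So $\Sigma$ contains a closed curve $\sigma$ through that point which, after rescaling, is $C^1$-close to a $t$-orbit. Along $\sigma$ the components of $\nu$ are nearly constant and $\nu_t\to0$. By \eqref{eq:flux}, the smooth 1-form
\[
\inner{K_1\times du,\nu}-(V-V(L))\,dt
\]
is closed on $\Sp^2$. Integrating it over $\sigma$ gives $A\nu_r=V-V(L)+o(1)$. By (P4), we get $|\nu_r|\le\frac23+o(1)$ and so $|\nu_\phi|\ge0.7$ along $\sigma$.

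This holds however slowly $\Lambda$ tends to infinity. Hence there is a fixed $\Lambda$ for which, along a subsequence, $\Sigma$ contains a closed curve $\sigma$ of length at most $7\ell$ that winds once in $t$ and on which
\[
|r-r(o)-\Lambda\ell|\le\ell,\qquad|\nu_\phi|\ge0.7 .
\]

\step{3} \emph{Passing the unstable region.} Fix $x_0\in\sigma$ and put
\[
\mathcal R=B\big(x_0,(2\Lambda+20)\ell\big)\setminus B(o,\ell).
\]
The form $Q$ is non-negative outside a ball $B(o,R_0)$ of bounded radius. Test it with the product of two logarithmic cut-offs. The first is centered at $o$, between the radii $R_0$ and $\ell$. The second is centered at $x_0$, between $(2\Lambda+20)\ell$ and $\ell^2$. By Lemma \ref{lem:area} and (P1),
\[
\int_{\mathcal R}|S|^2\le\frac{C}{\log\ell}+C\eps^2\ell^4\to0,\qquad\text{and so}\qquad\int_{\mathcal R}|S|=o(\ell).
\]
On $\mathcal R$ we have $b=1$. By the coarea formula there is $t_0$, at distance at least $\pi\ell/2$ from $t(o)$, with
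\[
\int_{\mathcal R\cap\{t=t_0\}}|S|\to0.
\]

Starting on $\sigma$, follow the curve $\{t=t_0\}$ in the direction of decreasing $r$. It stays at distance at least $\pi\ell/2$ from $o$. So it remains in $\mathcal R$ for a length of at least $(2\Lambda+10)\ell$. While $r\ge2$, the components of $\nu$ change along it by $o(1)+O(\eps\ell)$. Hence $|\nu_\phi|\ge\frac12$ persists, and $r$ decreases at rate at least $\frac12$. The curve therefore reaches a point $x$ with
\[
r(x)=\max\{2,\ r(o)-\ell\},\qquad|\nu_\phi(x)|\ge\tfrac12,\qquad\operatorname{dist}(x,o)\ge\ell .
\]

\step{4} \emph{Conclusion.} Return to the unit scale, in which the points $x$ form a flat sequence. If $r(x)$ is bounded, the limit lies in $\mathcal C\times\R$ and has $\nu_\phi=0$. This is a contradiction.

So $r(x)=r(o)-\ell\to\infty$. By Step 1 this forces $n_1=2$, and then $\iota(p)=\iota(q)=-1$. The component of $\{r\le r(x)\}$ through $x$ contains a local minimum of $r$, which must lie on $C_1$. This component is at distance at least $\ell$ from $o$, so all its sequences are flat. By Lemma \ref{lem:flat}(3), the limit at $x$ is a tube. Again $\nu_\phi(x)\to0$, a contradiction.
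\end{proof}

This proves Theorem \ref{thm:model}, and with it Theorem \ref{thm:C}. \qed

\end{document}
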